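\documentclass[a4paper, reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ltensor}{\otimes^{\mathbb{L}}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mbN}{\mathbb{N}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcE}{\mathcal{E}}
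\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcZ}{\mathcal{Z}}

\begin{document}

\title{Local Constancy of Intersection Numbers via Artin--Rees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
When the cycles of an intersection problem on a formal scheme move continuously with a $p$-adic parameter, one expects their intersection number to be locally constant. A.~Mihatsch \cite{M} proved this for general profinite families. The purpose of this article is to give a simpler proof of his theorem. It consists of one application of the Artin--Rees lemma, a successive approximation and a gluing argument.

The question comes from the Arithmetic Fundamental Lemma (AFL). In proving the AFL over $\mbQ_p$, W.~Zhang had to approximate local data by global data, and he established the necessary local constancy at strongly regular semi-simple elements \cite[Theorem 5.5]{Z}. Mihatsch used his general theorem to treat all regular semi-simple elements. We also reprove this application, whose notation is explained in Section \ref{sectAFL}.

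\begin{thm}[{\cite[Theorem 4.1]{M}}]\label{thmAFL}
The AFL intersection number $\Int(g,u)$ is locally constant on the set of regular semi-simple pairs $(g,u)$.
\end{thm}

We turn to the general setting. Let $W$ be a complete discrete valuation ring, $f\colon \mcM\to\Spf W$ a locally noetherian formal scheme and $S$ a profinite set. For an affine open $\Spf A\subseteq \mcM$, write $C(S,A)$ for the ring of continuous maps $S\to A$. The $\Spf C(S,A)$ glue to a formal scheme $\mcM_S$, and evaluation at $s\in S$ defines its fiber $\mcM=\mcM_s\hookrightarrow \mcM_S$. Given closed formal subschemes $\mcZ_1,\ldots,\mcZ_r\subseteq \mcM_S$, put $\mcZ_s=\mcZ_{1,s}\cap\ldots\cap\mcZ_{r,s}$. The hypotheses of \cite{M} are as follows.
\begin{enumerate}[leftmargin=*, label=(Z\arabic*), topsep=2pt, itemsep=2pt]
\item The $\mcO_{\mcZ_i}$ are perfect, that is, locally isomorphic to finite complexes of finite free modules in the derived category of the ringed space $\mcM_S$.
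\item The sheaves $\mathcal{T}\!or_j^{\mcO_{\mcM_S}}(\mcO_{\mcZ_i},\mcO_{\mcM_s})$ vanish for all $i$, all $s$ and all $j\geq 1$.
\item The $\mcZ_s$ are proper schemes over $\Spec W$ and depend locally constantly on $s$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.2]{M}}]\label{thmMain}
Under (Z1), (Z2) and (Z3), the intersection number
$$\Int(s):=\chi\big(\mcO_{\mcZ_{1,s}}\Ltensor_{\mcO_\mcM}\cdots\Ltensor_{\mcO_\mcM}\mcO_{\mcZ_{r,s}}\big),\qquad \chi(-):=\sum_i(-1)^i\len_W R^if_*(-),$$
is a locally constant function of $s\in S$.
\end{thm}

The proof in \cite{M}, which carries out ideas of P.~Scholze, is the only earlier one we know in this generality. It studies the cohomology of $K=\mcO_{\mcZ_1}\Ltensor\cdots\Ltensor\mcO_{\mcZ_r}$ on the space $\mcM_S$, which is usually not noetherian. This requires the flatness of $A\to C(S,A)$, the coherence of rings of locally constant functions, a fiber criterion for closed formal subschemes, an induction over the truncations of $K$, and base change for the derived direct image.

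None of these steps occurs below, because we only take cohomology on the noetherian fibers. Locally, the fibers $K_s$ are given by a varying differential on a fixed free module. In Section \ref{sectApprox} we show that their cohomology can be read off from this differential modulo a fixed power of an ideal of definition. In Section \ref{sectFamilies} we observe that the same is true of the gluing maps. Only finitely many matrices are involved, and they are locally constant modulo that power, so Theorem \ref{thmMain} follows. The argument even allows us to weaken (Z3), see Theorem \ref{thmStrong}. Section \ref{sectAFL} is needed only for Theorem \ref{thmAFL}.

\subsection*{Acknowledgment}
The statements of both theorems, and the use of the complex $K$, are taken from \cite{M}. The stability of cohomology under adic perturbation of a differential goes back to Eisenbud \cite{E}, who compared associated graded modules. The successive approximation in Lemma \ref{lemApprox} is of the kind used for exact complexes by Conrad and de Jong \cite[Lemma 3.1]{CdJ}. Over local rings, Duarte \cite[Proposition 2.4]{D} studied congruences between the original and the perturbed cycles, and V.~D.~Trung \cite[Proposition 5.1]{T} obtained isomorphisms of the cohomology modules. Lemma \ref{lemApprox} is a variant of these results, and we prove it from scratch. Our contribution is to put it in a form that glues and to apply it to intersection numbers.

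\section{Complexes and adic approximation}\label{sectApprox}
This section contains all the commutative algebra needed for Theorem \ref{thmMain}. Let $A$ be a noetherian ring that is complete with respect to an ideal $I$, and let $P=\bigoplus_jP^j$ be a finitely generated graded $A$-module. A \emph{differential} on $P$ is an $A$-linear endomorphism of degree $1$ and square zero. We write $d'\equiv d \bmod I^m$ if $(d'-d)P\subseteq I^mP$. In this case $d$ and $d'$ induce the same differential on $P/I^mP$.

\begin{lem}\label{lemApprox}
Let $d$ be a differential on $P$ such that $H(P,d)$ is killed by a power of $I$. Then every sufficiently large integer $c$ has the following property. For all differentials $d'\equiv d\bmod I^{2c}$, the reduction map
$$H(P,d')\longrightarrow H(P/I^cP,d)$$
is injective, and its image does not depend on $d'$.
\end{lem}
\begin{proof}
Say $I^e\ker d\subseteq dP$. By Artin--Rees, there is a $k\geq 1$ with $\ker d\cap I^{m+k}P\subseteq I^m\ker d$ for all $m\geq 0$. Any $c\geq k+e$ therefore satisfies
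\begin{equation}\label{eqStar}
\ker d\cap I^{m+c}P\subseteq d(I^mP)\qquad\text{for all } m\geq 0.
\end{equation}

We claim that \eqref{eqStar} also holds for $d'$. Put $\varepsilon=d'-d$ and let $x\in\ker d'\cap I^{m+c}P$. Then $dx=-\varepsilon x$ is a $d$-cycle in $I^{m+3c}P$, so \eqref{eqStar} gives $dx=dy$ with $y\in I^{m+2c}P$. Next, $x-y$ is a $d$-cycle in $I^{m+c}P$, so $x-y=dz_0$ with $z_0\in I^mP$. Hence
$$x-d'z_0=y-\varepsilon z_0\in\ker d'\cap I^{m+2c}P.$$
Repeat this with $x-d'z_0$ and $m+c$ in place of $x$ and $m$, and so on. We obtain $z_i\in I^{m+ic}P$ whose sum converges in $I^mP$ and satisfies $x=d'(\sum_i z_i)$. This proves the claim.

If a $d'$-cycle $x$ becomes a boundary modulo $I^c$, then $x-d'y\in\ker d'\cap I^cP$ for some $y$. By the claim with $m=0$, it follows that $x$ is a $d'$-boundary. So the reduction map is injective.

Finally, any $d'$-cycle $x$ has $dx=-\varepsilon x\in\ker d\cap I^{2c}P$, so $dx=dy$ with $y\in I^cP$. Thus $x-y$ is a $d$-cycle with the same reduction as $x$. By the claim, we may exchange the roles of $d$ and $d'$ in this argument. Hence $H(P,d')$ and $H(P,d)$ have the same image.
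\end{proof}

\section{Cohomology sheaves in families}\label{sectFamilies}
We now globalize Lemma \ref{lemApprox} and deduce Theorem \ref{thmMain}. About $\mcM_S$ we use only its definition as a ringed space. Its underlying space is $S\times|\mcM|$, its ring of sections over $S'\times\Spf A$ is $C(S',A)$ for compact open $S'\subseteq S$, and restriction to a fiber is evaluation. The derived restriction of a complex $K$ to $\mcM_s$ is denoted by $K_s$. For a finite complex of finite free modules, it is computed by evaluating matrices at $s$. Once a point $o\in S$ is fixed, \emph{shrinking} $S$ means replacing it by a compact open neighborhood of $o$.

We use two standard facts. On any ringed space, a morphism in the derived category between two finite complexes of finite free modules is locally given by a map of complexes \cite[Tag 08C9]{Stacks}. For a noetherian adic ring $A$, the abelian categories of finitely generated $A$-modules and of coherent sheaves on $\Spf A$ are equivalent \cite[\S10.10]{EGA}.

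\begin{prop}\label{propSheaves}
Let $\mcM$ be a noetherian formal scheme with ideal of definition $\mcI$, let $K$ be a perfect complex on $\mcM_S$ and let $o\in S$. Assume that the cohomology sheaves $\mcH^j(K_o)$ are killed by a power of $\mcI$. Then, for all $s$ in a neighborhood of $o$, there are isomorphisms of $\mcO_\mcM$-modules
$$\mcH^j(K_s)\cong\mcH^j(K_o),\qquad j\in\mbZ.$$
\end{prop}
\begin{proof}
Every open subset of $\mcM$ is quasi-compact. After shrinking $S$, we may thus cover $\mcM$ by finitely many affine opens $\mcU_a$ such that $K$ is represented on $(\mcU_a)_S$ by a finite complex $E_a$ of finite free modules. On $(\mcU_a\cap\mcU_b)_S$, this yields an isomorphism $E_a\cong E_b$ in the derived category. After shrinking $S$ again, we may cover each $\mcU_a\cap\mcU_b$ by finitely many affine opens $\mcV$ such that this isomorphism is given on $\mcV_S$ by a map of complexes $\varphi_{ab\mcV}$. For every $s$, the sheaf $\mcH^j(K_s)$ is then glued from the sheaves $\mcH^j(E_{a,s})$ along the maps $\mcH^j(\varphi_{ab\mcV,s})$.

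For fixed $a$, the complexes $E_{a,s}$ correspond to differentials on one finite free graded $\mcO(\mcU_a)$-module. Choose a $c$ for which Lemma \ref{lemApprox} applies to all the $E_{a,o}$. The differentials of the $E_a$ and the maps $\varphi_{ab\mcV}$ are finitely many matrices whose entries are continuous functions of $s$. Shrink $S$ so that all these entries are constant modulo $\mcI^{2c}$. In particular, the reductions $\overline E_a$ and $\overline\varphi_{ab\mcV}$ of $E_{a,s}$ and $\varphi_{ab\mcV,s}$ modulo $\mcI^c$ do not depend on $s$.

By Lemma \ref{lemApprox}, reduction identifies $\mcH^j(E_{a,s})$ with a subsheaf $\mcF_a^j\subseteq\mcH^j(\overline E_a)$ that is independent of $s$. Reduction commutes with maps of complexes, so the gluing map $\mcH^j(\varphi_{ab\mcV,s})$ becomes the restriction of $\mcH^j(\overline\varphi_{ab\mcV})$ to $\mcF^j_a|_\mcV$. This is independent of $s$ as well. The sheaves $\mcH^j(K_s)$ therefore all arise from the same gluing datum.
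\end{proof}

Let $\mcM$ again be locally noetherian over $\Spf W$. Condition (Z3) implies the hypothesis on $o$ in the next theorem at every point of $S$, because a proper scheme over $\Spec W$ is quasi-compact. So Theorem \ref{thmMain} is a special case.

\begin{thm}\label{thmStrong}
Let $\mcZ_1,\ldots,\mcZ_r\subseteq\mcM_S$ satisfy (Z1) and (Z2). Let $o\in S$ be such that $\mcZ_o$ is a proper scheme over $\Spec W$ and such that one quasi-compact open $\mcU\subseteq\mcM$ contains $\mcZ_s$ for all $s$ near $o$. Then $\mcZ_s=\mcZ_o$ and $\Int(s)=\Int(o)$ for all $s$ near $o$.
\end{thm}
\begin{proof}
The complex $K=\mcO_{\mcZ_1}\Ltensor\cdots\Ltensor\mcO_{\mcZ_r}$ on $\mcM_S$ is perfect by (Z1). Derived restriction commutes with derived tensor products, so (Z2) gives
$$K_s\cong\mcO_{\mcZ_{1,s}}\Ltensor_{\mcO_\mcM}\cdots\Ltensor_{\mcO_\mcM}\mcO_{\mcZ_{r,s}}.$$
The ideal of $\mcZ_{i,s}$ acts as zero on the $i$-th factor. Hence the $\mcH^j(K_s)$ are coherent $\mcO_{\mcZ_s}$-modules, with $\mcH^0(K_s)=\mcO_{\mcZ_s}$. After shrinking $S$, we may thus replace $\mcM$ by $\mcU$. An ideal of definition of $\mcU$ is nilpotent on the noetherian scheme $\mcZ_o$, so Proposition \ref{propSheaves} shows that $\mcH^j(K_s)\cong\mcH^j(K_o)$ for $s$ near $o$. Comparing annihilators for $j=0$ gives $\mcZ_s=\mcZ_o$. The hypercohomology spectral sequence now yields
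\begin{equation}\label{eqChi}
\chi(K_s)=\sum_{i,j}(-1)^{i+j}\len_W H^i\big(\mcU,\mcH^j(K_s)\big),
\end{equation}
which is a finite sum of finite lengths by properness. Each term is the same for $s$ as for $o$.
\end{proof}

\begin{ex}
The assumption that $\mcU$ exists cannot be dropped. Let $\mcM$ be a disjoint union, indexed by $\mbN$, of copies of the closed point of $\Spec W$, and let $S=\mbN\cup\{\infty\}$. The subscheme $\mcZ_1=\{(s,s)\mid s\in\mbN\}$ of $\mcM_S$ is open and closed, so it satisfies (Z1) and (Z2). With $r=1$, we have $\Int(s)=1$ for $s\in\mbN$, but $\Int(\infty)=0$.
\end{ex}

\section{The AFL intersection numbers}\label{sectAFL}
It remains to prove Theorem \ref{thmAFL}. Since Proposition \ref{propSheaves} applies to any perfect complex, we only have to construct one with the right fibers. Moreover, it is enough to do so along a convergent sequence of parameters. We first recall the setting from \cite[\S3]{Z} and \cite[\S4]{M}.

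(1) Let $p$ be odd, let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, and let $W=\mcO_{\breve F}$ be the ring of integers in the completed maximal unramified extension. Fix $n\geq 2$ and supersingular hermitian $\mcO_F$-modules $\mbX$ and $\overline\mbE$ of signatures $(1,n-1)$ and $(0,1)$ over the residue field of $W$. The Rapoport--Zink space $\mcN$ classifies hermitian $\mcO_F$-modules $(X,\iota,\lambda)$ of signature $(1,n-1)$ together with a framing $\rho$, that is, a quasi-isogeny of height $0$ to $\mbX$ over the special fiber which respects the additional structure. It is separated, locally formally of finite type and formally smooth over $\Spf W$. Hence $\mcM=\mcN\times_{\Spf W}\mcN$ is regular, its two projections are flat, and the structure sheaf of the diagonal $\Delta\subseteq\mcM$ is perfect.

(2) The space $V=\Hom^0_{\mcO_F}(\overline\mbE,\mbX)$ is hermitian of dimension $n$ over $F$. Its unitary group $G\subseteq\End_F(V)=\End^0_{\mcO_F}(\mbX)$ acts on $\mcN$ by $\rho\mapsto g\rho$. For $u\in V$, let $\mcZ(u)\subseteq\mcN$ be the locus where $\rho^{-1}u$ lifts to a homomorphism $\overline\mcE\to X$ from the canonical lift of $\overline\mbE$. Clearly $g\mcZ(u)=\mcZ(gu)$. We need two known properties of these cycles. If $u\neq 0$, then $\mcZ(u)$ is an effective Cartier divisor, possibly empty \cite[Proposition 3.5]{KR}. If $L\subseteq V$ is an $\mcO_F$-lattice of rank $n$, then $\mcZ(L)=\bigcap_{u\in L}\mcZ(u)$ is a proper scheme over $\Spec W$ \cite[Lemma 2.10.1]{LZ}.

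(3) A pair $(g,u)\in G\times V$ is called \emph{regular semi-simple} if $L(g,u)=\sum_{i=0}^{n-1}\mcO_F\,g^iu$ has rank $n$. Its intersection number is
\begin{equation}\label{eqAFL}
\Int(g,u)=\chi\big(\mcO_\Delta\Ltensor_{\mcO_\mcM}\mcO_{(\id\times g)\Delta}\Ltensor_{\mcO_\mcM}\mcO_{\mcZ(u)\times\mcN}\big).
\end{equation}
A scheme-valued point of $\mcZ(u)$ that is fixed by $g$ lies on every $\mcZ(g^iu)$. Identifying $\Delta$ with $\mcN$, we get
\begin{equation}\label{eqSupport}
\Delta\cap(\id\times g)\Delta\cap(\mcZ(u)\times\mcN)\subseteq\mcZ(L(g,u)).
\end{equation}

The first lemma says that the cycles move continuously. For $\mcZ(u)$, the argument is that of \cite[Lemma 4.4]{M}.

\begin{lem}\label{lemCont}
Let $x\colon T\to\mcN$ be a morphism from a quasi-compact scheme. Then the morphism $g\circ x$ and the closed subscheme $x^{-1}\mcZ(u)\subseteq T$ depend locally constantly on $g\in G$ and $u\in V$, respectively.
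\end{lem}
\begin{proof}
Write $x=(X,\iota,\lambda,\rho)$. By rigidity \cite[Lemma 1.1.3]{K}, quasi-homomorphisms lift uniquely from the special fiber of $T$ to $T$. As $T$ is quasi-compact, each of them becomes a homomorphism after multiplication by a power of $p$. So the $\mbZ_p$-modules
$$\Lambda=\{v\in V\mid \rho^{-1}v\in\Hom(\overline\mcE_T,X)\},\qquad \Lambda'=\{h\in\End_F(V)\mid\rho^{-1}h\rho\in\End(X)\}$$
span the finite-dimensional $\mbQ_p$-vector spaces $V$ and $\End_F(V)$, and are therefore open. For $v\in\Lambda$, we have $x^{-1}\mcZ(u+v)=x^{-1}\mcZ(u)$. The $h\in G$ with $h,h^{-1}\in\Lambda'$ form a neighborhood of $1$. For such $h$, the map $\rho^{-1}h\rho$ is an isomorphism from $(X,\iota,\lambda,h\rho)$ to $(X,\iota,\lambda,\rho)$, so $gh\circ x=g\circ x$.
\end{proof}

From now on, $S=\mbN\cup\{\infty\}$ and $o=\infty$. Thus $C(S,A)$ is the ring of convergent sequences in $A$, and we shrink $S$ by discarding finitely many indices.

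\begin{lem}\label{lemDiv}
Let $\mcU$ be a noetherian formal scheme with ideal of definition $\mcI$, and put $U_m=V(\mcI^m)$. Let $D_s\subseteq\mcU$, for $s\in S$, be effective Cartier divisors such that, for each $m$, we have $D_s\cap U_m=D_\infty\cap U_m$ for all large $s$. After shrinking $S$, there is a perfect complex $Q$ on $\mcU_S$ with $Q_s\cong\mcO_{D_s}$ for all $s$.
\end{lem}
\begin{proof}
Cover $\mcU$ by finitely many affine opens $\Spf A$ on which $D_\infty$ is defined by a non-zero divisor $t$. Let $I$ and $J_s$ be the ideals of $A$ given by $\mcI$ and $D_s$. By Artin--Rees, there is a $k$ such that
\begin{equation}\label{eqDivide}
at\in I^{m+k}\ \Longrightarrow\ a\in I^m\qquad(a\in A,\ m\geq 0).
\end{equation}
For each $m$, we have $J_s+I^m=(t)+I^m$ for large $s$. So we can choose $t_s\in J_s$ converging to $t_\infty=t$.

We claim that $t_s$ generates $J_s$ as soon as $t_s\equiv t\bmod I^{k+1}$ and $J_s\subseteq(t)+I^{k+1}$. This may be checked after localizing at a maximal ideal of $A$. Such an ideal contains $I$, and \eqref{eqDivide} is preserved by localization. We can then write $J_s=(e)$, $t_s=ae$ and $e\equiv bt\bmod I^{k+1}$. It follows that $(1-ab)t\in I^{k+1}$, so $1-ab\in I$ and $a$ is a unit. This proves the claim. After shrinking $S$, all $t_s$ are thus generators of $J_s$, and in particular non-zero divisors.

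Let $\mcJ\subseteq\mcO_{\mcU_S}$ be the ideal of sections whose restriction to each fiber $\mcU_s$ vanishes on $D_s$. We show that $(t_s)_s$ is a basis of $\mcJ$ on $(\Spf A)_S$. For an affine open $\Spf A'\subseteq\Spf A$, a section of $\mcJ$ over $(\Spf A')_S$ is a convergent sequence $a_s=b_st_s$ with unique $b_s\in A'$. The sequence
$$(b_s-b_\infty)t=(a_s-a_\infty)-b_s(t_s-t)$$
tends to $0$. By the analogue of \eqref{eqDivide} for $A'$, we get $b_s\to b_\infty$, that is, $(b_s)_s\in C(S,A')$. Hence $\mcJ$ is invertible and $Q=[\mcJ\to\mcO_{\mcU_S}]$, placed in degrees $-1$ and $0$, is perfect. The differential of $Q_s$ is locally multiplication by $t_s$, so $Q_s$ is a resolution of $\mcO_{D_s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAFL}]
Let $(g_s,u_s)\to(g_\infty,u_\infty)$ be a convergent sequence in the set of regular semi-simple pairs. As $G\times V$ is metrizable, it suffices to show that $\Int(g_s,u_s)=\Int(g_\infty,u_\infty)$ for large $s$. Nearby bases of $V$ span the same lattice, so we may assume that $L=L(g_s,u_s)$ is independent of $s$. Choose a quasi-compact open $\mcU\subseteq\mcM$ that contains the proper scheme $\mcZ(L)\subseteq\Delta$, and define $U_m$ as in Lemma \ref{lemDiv}.

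Apply Lemma \ref{lemCont} to the first projections $U_m\to\mcN$. It shows that the divisors $D_s=(\mcZ(u_s)\times\mcN)\cap\mcU$ satisfy the hypothesis of Lemma \ref{lemDiv}, which provides a complex $Q$. It also shows that, for each $m$, the morphisms $g_s\times\id\colon U_m\to\mcM$ are locally constant in $s$. They define morphisms $(U_m)_S\to\mcM$ that are compatible as $m$ varies, and hence a morphism $\gamma\colon\mcU_S\to\mcM$ with fibers $(g_s\times\id)|_\mcU$. Let $q\colon\mcU_S\to\mcM$ be the projection and consider the perfect complex
$$K=\mathbb{L}q^*\mcO_\Delta\Ltensor\mathbb{L}\gamma^*\mcO_\Delta\Ltensor Q.$$
The inverse image of $\Delta$ under the automorphism $g_s\times\id$ is $(\id\times g_s)\Delta$. So $K_s$ is the restriction to $\mcU$ of the complex in \eqref{eqAFL} for $(g_s,u_s)$. By \eqref{eqSupport}, the cohomology sheaves of that complex are coherent modules on the proper scheme $\mcZ(L)\subseteq\mcU$. Thus $\Int(g_s,u_s)$ is given by \eqref{eqChi}, and Proposition \ref{propSheaves} shows that it equals $\Int(g_\infty,u_\infty)$ for large $s$.
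\end{proof}

(4) The group version of the AFL concerns $\Int(g)=\Int(g,u_0)$ for a fixed vector $u_0\in V$ of norm $1$. Restricting Theorem \ref{thmAFL} to $G\times\{u_0\}$ recovers \cite[Corollary 4.6]{M}.

\begin{cor}
The function $\Int(g)$ is locally constant on the set of $g\in G$ for which $(g,u_0)$ is regular semi-simple.
\end{cor}

\end{document}
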